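\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmL}{\mathrm L}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfL}{\mathsf L}
\newcommand{\wx}{\lfloor x\rceil}
\newcommand{\wv}{\lfloor v\rceil}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\textbf{Step #1.} #2}}

\title{Weighted $\rmL^2$ bounds for kinetic Fokker-Planck equations\\ by a gain of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform in time weighted $\rmL^2$ bounds of Bouin, Dolbeault and Ziviani for kinetic Fokker-Planck equations with power law potential and kinetic energies. A gain of integrability bounds a convex entropy at one positive time. This entropy is non-increasing and controls the energy moments, whatever the exponents. No hypocoercivity estimate and no Foster-Lyapunov function is needed. For superlinear kinetic energies, we deduce exactly which sums of a power of the position and a power of the velocity are propagated. This shows that one of the weights in the original statement has to be corrected for some exponents, and we also prove the corrected statement.
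\end{abstract}

\section{Introduction and main results}\label{Sec:intro}

The $\rmL^2$ hypocoercivity method of~\cite{DMS} gives exponential convergence to equilibrium for linear kinetic equations if Poincar\'e inequalities hold in positions and in velocities. For equilibria with sub-exponential tails, these inequalities hold only with a loss of weight. Algebraic rates can still be obtained if a weighted $\rmL^2$ norm of the solution is bounded uniformly in time. Such bounds were proved in~\cite{BDLS} in the absence of a potential. With a potential, they were deduced in~\cite{BDZ1,BSWW} from the maximum principle, for initial data bounded by a multiple of the equilibrium, and the general case is mentioned as open in~\cite[Section~1]{BSWW}. We refer to~\cite{Cao} for weak confinement with Maxwellian local equilibria. The restriction on the data was removed by Bouin, Dolbeault and Ziviani in~\cite{BDZ}. Our purpose is to give a simpler proof of their theorem.

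\medskip With the notation of~\cite{BDZ}, the \emph{kinetic Fokker-Planck} equation is
\begin{equation}\label{kFP}
\partial_tf+\sfT f=\sfL f\,,\quad f(0,\cdot,\cdot)=f_0\,,\quad(t,x,v)\in\R^+\times\R^d\times\R^d\,,
\end{equation}
where
\[
\sfT f=\nabla\psi\cdot\nabla_xf-\nabla\phi\cdot\nabla_vf\,,\quad\sfL f=\nabla_v\cdot(\nabla_vf+f\,\nabla\psi)\,,\quad\phi(x)=\frac{\wx^\alpha}\alpha\,,\quad\psi(v)=\frac{\wv^\beta}\beta\,.
\]
Here $\alpha>0$, $\beta>0$ and $\lfloor\cdot\rceil=\sqrt{1+|\cdot|^2}$. The \emph{energy}, the stationary state of mass $1$ and the reference measure are
\[
E:=\phi+\psi\,,\quad f_\star:=Z^{-1}\,e^{-E}\,,\quad\mathrm d\mu_\star:=f_\star^{-1}\dd x\dd v\,.
\]
A \emph{solution} is a function $f\in\mathrm C^0\big(\R^+;\rmL^2(\mathrm d\mu_\star)\big)$ which satisfies~\eqref{kFP} in the sense of distributions. We impose no sign condition, and we recall that $\rmL^2(\mathrm d\mu_\star)\subset\rmL^1(\mathrm dx\dd v)$. Double integrals are taken over $\R^d\times\R^d$, with respect to $\mathrm dx\dd v$ if no measure is specified. We write $\mathsf a\lesssim\mathsf b$ if $\mathsf a\le C\,\mathsf b$ for a positive constant $C$ which is independent of the solution, and $\mathsf a\asymp\mathsf b$ if $\mathsf a\lesssim\mathsf b\lesssim\mathsf a$.

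Given a weight $m$ and $k>0$, the question is whether there is a constant $\mathscr C$ such that all solutions satisfy
\begin{equation}\label{Bound}
\sup_{t\ge0}\iint|f(t,\cdot,\cdot)|^2\,m^k\dd\mu_\star\le\mathscr C\iint|f_0|^2\,m^k\dd\mu_\star\,.
\end{equation}
In~\cite[Theorem~1.2]{BDZ}, this is stated for every $k>0$ in three cases:
\begin{enumerate}
\item[(a)] $m=E$, with $\min\{\alpha,\beta\}>2/3$ or $\alpha\ge1$,
\item[(b)] $m=\wx^{\max\{\alpha,2\}}+\wv^{\max\{\beta,2\}}$, with $\beta>1$,
\item[(c)] $m=E$, with $\alpha<1$ and $\beta\le1$.
\end{enumerate}
We prove the following two results.

\begin{theorem}\label{Thm:energy}
For any $\alpha>0$, $\beta>0$ and $k>0$, Estimate~\eqref{Bound} holds with $m=E$ and a constant $\mathscr C$ which depends only on $d$, $\alpha$, $\beta$ and $k$.
\end{theorem}

\begin{theorem}\label{Thm:powers}
Let $\alpha>0$, $\beta>1$, $k>0$ and $m=\wx^a+\wv^b$ with $a$, $b>0$. Then~\eqref{Bound} holds for some constant $\mathscr C$ if and only if
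\begin{equation}\label{Cond}
b\,(\alpha-1)\le a\,(2\,\beta-1)\,.
\end{equation}
This condition remains necessary if only nonnegative data $f_0\in\mathrm C_c^\infty$ are considered.
\end{theorem}

Case~(b) requires a comment. The Lyapunov function used for it in~\cite[Section~3.2]{BDZ} is equivalent to
\[
\widetilde m:=\wx^{\max\{\gamma\,\alpha,2\}}+\wv^{\gamma\,\beta}\quad\mbox{with}\quad\gamma=\max\{1,2/\beta\}\,.
\]
This is the weight stated in~(b), except if $\beta<\min\{\alpha,2\}$. On a part of this exceptional range, for instance for $\alpha=8$ and $\beta=5/4$, statement~(b) is false as printed. The complete picture is as follows.

\begin{corollary}\label{Cor:BDZ}
Let $k>0$. Estimate~\eqref{Bound} holds in Cases {\rm(a)} and {\rm(c)}. In Case {\rm(b)}, it holds if $\beta\ge3/2-1/\alpha$ and fails if $1<\beta<3/2-1/\alpha$. With $m=\widetilde m$, it holds for all $\alpha>0$ and $\beta>1$.
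\end{corollary}

Since $E^k\asymp\wx^{\alpha\,k}+\wv^{\beta\,k}$, Theorem~\ref{Thm:energy} provides the moment bound from which algebraic rates of convergence are derived in~\cite{BDZ1,BDZ}. We do not come back to that derivation.

The proof in~\cite{BDZ}, which is the only one we know of, consists of four arguments for four ranges of $(\alpha,\beta)$. The first one couples the moments with a hypocoercive entropy. The second one is a hypocoercivity estimate with exponential weights, followed by operator interpolation. The last two are constructions of Foster-Lyapunov functions. Here a single argument proves Theorem~\ref{Thm:energy} for all exponents. It is based on the \emph{entropy}
\[
\mathcal H[f]:=\iint|f|^2\,\log^k\Big(e+\frac{|f|}{f_\star}\Big)\dd\mu_\star
\]
and on three properties, which are established in Section~\ref{Sec:Energy}:
\begin{enumerate}
\item[(1)] $\mathcal H$ is non-increasing along~\eqref{kFP}, by convexity,
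\item[(2)] $\mathcal H$ controls the norm of $\rmL^2(E^k\dd\mu_\star)$, by a pointwise inequality,
\item[(3)] at some time $t_0\in[1,2]$, $\mathcal H$ is controlled by the norm of $f_0$ in $\rmL^2(E^k\dd\mu_\star)$.
\end{enumerate}
Property~(3) comes from a hypoelliptic gain of integrability. As only a logarithm has to be gained, a crude estimate is enough, in which the force and the friction are source terms. This is why $\alpha$ and $\beta$ play no role. In Section~\ref{Sec:Powers}, the other weights are reduced to $E$ by an estimate on a time interval of length $1$. The results are collected in Section~\ref{Sec:Proofs}.

The tools are classical. Property~(1) is the usual relative entropy inequality, see for instance~\cite{MMP}, and~(2) is a form of Young's inequality. The conjugation by $\sqrt{f_\star}$ is standard, see~\cite{HN}. Lemma~\ref{Lem:gain} is a transfer of regularity in the spirit of Bouchut~\cite{Bouchut}, which we prove by an elementary version of Kohn's commutator argument~\cite{Kohn}. Gains of integrability of this type are the first step of the Moser and De Giorgi iterations in~\cite{PP,GIMV}. In an $\rmL^1$ framework, the idea that moments and hypoellipticity give a finite entropy at positive times can be found in~\cite[Appendix]{Villani}. No result of~\cite{BDZ} is used.

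\section{\texorpdfstring{$\rmL^2$}{L2} estimates weighted by powers of the energy}\label{Sec:Energy}

In this section $\alpha$, $\beta$ and $k$ are arbitrary positive numbers and $f$ is a solution of~\eqref{kFP}.

\subsection{Preliminary observations}

Let $g:=f/\sqrt{f_\star}$ and $h:=f/f_\star$, so that the \emph{energy moment} of order $k$ is
\[
M_k(t):=\iint|f|^2\,E^k\dd\mu_\star=\iint g^2\,E^k=\iint h^2\,E^k\,f_\star\,.
\]
Since $\sfT E=0$, the function $g$ solves
\begin{equation}\label{Eq:g}
\partial_tg+\sfT g=\Delta_vg-Q\,g\quad\mbox{with}\quad Q:=\tfrac14\,|\nabla\psi|^2-\tfrac12\,\Delta\psi\,.
\end{equation}
We have $|\nabla^j\psi|\lesssim\wv^{\beta-j}$ for any $j\ge0$. The function $Q$ is equivalent to $\frac14\,\wv^{2\beta-2}$ as $|v|\to+\infty$, hence bounded from below. We also have
\begin{equation}\label{Est:E}
1+|\nabla_vE|+|\Delta_vE|\lesssim E\,.
\end{equation}
The Hessian of $\psi$ is singular on a sphere if $\beta<1$. As a substitute for its invertibility, we shall use the identity
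\begin{equation}\label{Euler}
\xi=\big(1-\tfrac12\,v\cdot\nabla_v\big)\Big(\wv^{4-\beta}\,\nabla_v(\xi\cdot\nabla\psi)\Big)\quad\forall\,\xi,\,v\in\R^d\,.
\end{equation}
Indeed, $\wv^{4-\beta}\,\nabla_v(\xi\cdot\nabla\psi)=\xi+|v|^2\,\xi+(\beta-2)\,(\xi\cdot v)\,v$, and the operator $1-\frac12\,v\cdot\nabla_v$ annihilates homogeneous polynomials of degree $2$.

To justify the use of the chain rule, let us check that solutions are smooth for $t>0$. By H\"ormander's theorem~\cite[Theorem~1.1]{Hormander}, a distribution solution of $\big(\sum_{j\ge1}X_j^2+X_0+c\big)g=0$ with smooth real coefficients is smooth if the vector fields $X_0$, $X_1,\ldots$ and their iterated brackets span the whole space at each point. In~\eqref{Eq:g} we have $X_j=\partial_{v_j}$ and $X_0=-\,\partial_t-\sfT$, and the brackets $\partial_i\nabla\psi\cdot\nabla_x$ and $\partial_i\partial_j\nabla\psi\cdot\nabla_x$ span all directions in $x$ by~\eqref{Euler}.

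\begin{lemma}\label{Lem:short}
Let $t_1>0$ and let $W$ be a smooth positive function on $[0,t_1]\times\R^{2d}$ which grows at most polynomially, together with its derivatives of order $1$ and $2$. If
\begin{equation}\label{Hyp:W}
|\nabla_vW|\lesssim W\quad\mbox{and}\quad(\partial_t+\sfT+\Delta_v-2\,Q)\,W\lesssim W\,,
\end{equation}
then
\[
\sup_{0\le t\le t_1}\iint g^2\,W+\int_0^{t_1}\!\!\iint|\nabla_vg|^2\,W\dd t\lesssim\iint g(0)^2\,W(0)\,.
\]
\end{lemma}
\begin{proof}
By~\eqref{Eq:g}, we have $(\partial_t+\sfT-\Delta_v+2\,Q)\,g^2=-\,2\,|\nabla_vg|^2$. Assume first that $W$ and its derivatives of order $1$ and $2$ decay like a large negative power of $E$. Since $g^2\in\mathrm C^0(\R^+;\rmL^1)$, we can use $W$ as a test function and obtain
\[
\frac{\mathrm d}{\mathrm dt}\iint g^2\,W+2\iint|\nabla_vg|^2\,W=\iint g^2\,(\partial_t+\sfT+\Delta_v-2\,Q)\,W\lesssim\iint g^2\,W\,.
\]
The result follows by Gr\"onwall's lemma. In general, we apply this to $(1+\delta\,E)^{-n}\,W$ with $n$ large and fixed. By $\sfT E=0$ and~\eqref{Est:E}, this weight satisfies~\eqref{Hyp:W} uniformly in $\delta\in(0,1)$. We let $\delta\to0_+$ by monotone convergence.
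\end{proof}

The weights $W=1$ and $W=E^k$ satisfy~\eqref{Hyp:W}. Therefore
\begin{equation}\label{Est:short}
\int_0^3\!\!\iint\big(g^2+|\nabla_vg|^2\big)\dd t\lesssim\|f_0\|_{\rmL^2(\mathrm d\mu_\star)}^2\quad\mbox{and}\quad\sup_{0\le t\le3}M_k(t)\lesssim M_k(0)\,.
\end{equation}

\begin{lemma}\label{Lem:entropy}
If $\Phi:\R\to\R^+$ is convex, then $t\mapsto\iint\Phi(h)\,f_\star$ is non-increasing.
\end{lemma}
\begin{proof}
If $\Phi$ is smooth and Lipschitz, then
\[
(\partial_t+\sfT-\sfL)\big(\Phi(h)\,f_\star\big)=-\,\Phi''(h)\,|\nabla_vh|^2\,f_\star\le0\,.
\]
By the Cauchy-Schwarz inequality, all polynomial moments of $\Phi(h)\,f_\star\lesssim f_\star+|f|$ are locally bounded in time, so that we can integrate in $x$ and $v$ without boundary terms. The general case follows by regularization and monotone convergence.
\end{proof}

\subsection{A gain of integrability}

\begin{lemma}\label{Lem:gain}
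Let $p>2$ be given by $\frac1p=\frac12-\frac1{8\,(2d+1)}$. Then
\[
\big\|\wv^{-5}\,f\big\|_{\rmL^p((1,2)\times\R^{2d})}\lesssim\|f_0\|_{\rmL^2(\mathrm d\mu_\star)}\,,
\]
where the norm on the left-hand side is taken with respect to Lebesgue's measure.
\end{lemma}
\begin{proof}
The proof has three steps.

\step1{Fourier transform.} Fix $\chi\in\mathrm C_c^\infty(0,3)$ with $\chi=1$ on $[1,2]$. On $\R^{1+2d}$, the function $u:=\chi(t)\,f$ solves
\[
\partial_tu+\nabla\psi\cdot\nabla_xu-\Delta_vu=G:=\chi'\,f+\chi\,\nabla_v\cdot\big((\nabla\phi+\nabla\psi)\,f\big)\,.
\]
Since $f=g\,\sqrt{f_\star}$ and $\sqrt{f_\star}$ decays faster than any power of $|(x,v)|$, we have the pointwise bound
\begin{equation}\label{Est:G}
\wv^\beta\,\big(|u|+|\nabla_vu|+|G|\big)\lesssim|g|+|\nabla_vg|\quad\mbox{for}\quad0<t<3\,.
\end{equation}
We take the Fourier transform in $(t,x)$, with dual variables $(\tau,\xi)\neq0$, and denote by $\|\cdot\|$ the norm of $\rmL^2(\R^d,\mathrm dv)$. Let
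\[
w:=\widehat u(\tau,\xi,\cdot)\,,\quad\lambda:=|\tau|+|\xi|\,,\quad s:=\frac{\tau+\xi\cdot\nabla\psi}\lambda\,,\quad N:=\Big\|\wv^\beta\,\big(|w|+|\nabla w|+|\widehat G|\big)\Big\|\,.
\]
By Plancherel's theorem,~\eqref{Est:G} and~\eqref{Est:short}, we have
\begin{equation}\label{Est:N}
\int_{\R^{1+d}}N^2\dd\tau\dd\xi\lesssim\|f_0\|_{\rmL^2(\mathrm d\mu_\star)}^2\,.
\end{equation}
For almost every $(\tau,\xi)$, $N$ is finite and
\begin{equation}\label{Eq:w}
i\,\lambda\,s\,w-\Delta w=\widehat G\,.
\end{equation}
From now on, constants are independent of $(\tau,\xi)$. Notice that $|\nabla^js|\lesssim\wv^\beta$ for $0\le j\le3$.

\step2{Integrations by parts in $v$.} Testing~\eqref{Eq:w} with $s\,\overline w\in\mathrm H^1(\R^d)$ gives
\[
\lambda\,\|s\,w\|^2\le\int_{\R^d}\Big(|\nabla w|\,|\nabla(s\,w)|+|\widehat G|\,|s\,w|\Big)\dd v\lesssim N^2\,.
\]
If $\sigma$ is either $s$ or one of its first derivatives, then
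\[
\|w\,\partial_j\sigma\|^2=-\int_{\R^d}\sigma\,\Big(|w|^2\,\partial_j^2\sigma+2\,\partial_j\sigma\;\mathrm{Re}\,(\overline w\,\partial_jw)\Big)\dd v\lesssim\|\sigma\,w\|\,N\,.
\]
Hence we obtain successively
\begin{equation}\label{Est:Kohn}
\|s\,w\|\lesssim\lambda^{-1/2}\,N\,,\quad\|w\,\nabla s\|\lesssim\lambda^{-1/4}\,N\,,\quad\|w\,\nabla^2s\|\lesssim\lambda^{-1/8}\,N\,.
\end{equation}

\step3{Sobolev regularity.} We read from~\eqref{Euler} that $|\xi|/\lambda\lesssim\wv^{5-\beta}\,\big(|\nabla s|+|\nabla^2s|\big)$, and from the definition of $s$ that $|\tau|/\lambda\le|s|+\wv^\beta\,|\xi|/\lambda$. As a consequence,
\[
1=\frac{|\tau|+|\xi|}\lambda\lesssim\wv^5\,\big(|s|+|\nabla s|+|\nabla^2s|\big)\,.
\]
Using~\eqref{Est:Kohn} if $\lambda\ge1$ and $\|w\|\le N$ otherwise, we get $(1+\lambda)^{1/8}\,\|\wv^{-5}\,w\|\lesssim N$. We also have $\|\nabla(\wv^{-5}\,w)\|\lesssim N$. By~\eqref{Est:N}, this shows that
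\[
\big\|\wv^{-5}\,u\big\|_{\mathrm H^{1/8}(\R^{1+2d})}\lesssim\|f_0\|_{\rmL^2(\mathrm d\mu_\star)}\,,
\]
and we conclude by the Sobolev embedding $\mathrm H^{1/8}(\R^{1+2d})\subset\rmL^p(\R^{1+2d})$.
\end{proof}

\subsection{Entropy and energy moments}

We have $\mathcal H[f]=\iint\Phi(h)\,f_\star$ with $\Phi(y):=y^2\,\ell(y)^k$ and $\ell(y):=\log(e+|y|)$. The even function $\Phi$ is convex because
\[
\Phi'(y)=\ell(y)^k\left(2\,y+k\,\frac y{e+y}\,\frac y{\ell(y)}\right)
\]
is made of sums and products of nonnegative increasing functions of $y\ge0$. Thus Lemma~\ref{Lem:entropy} applies to $\mathcal H$. It remains to compare $\mathcal H$ with $M_k$, which does not involve the equation.

\begin{lemma}\label{Lem:compare}
With $p$ as in Lemma~\ref{Lem:gain}, we have
\[
M_k\lesssim1+\mathcal H[f]\quad\mbox{and}\quad\mathcal H[f]\lesssim M_k+\iint\big|\wv^{-5}\,f\big|^p\,.
\]
\end{lemma}
\begin{proof}
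At each point, either $|h|\le e^{E/4}$ or $E\le4\,\log|h|$. Hence
\[
h^2\,E^k\le E^k\,e^{E/2}+4^k\,\Phi(h)\,,
\]
and the first estimate follows by integration against $f_\star$.

For the second one, let $\Lambda:=4\,p/(p-2)$. Where $|h|\le e^{\Lambda E}$, we have $\ell(h)\lesssim E$ and thus $\Phi(h)\,f_\star\lesssim h^2\,E^k\,f_\star$. Where $|h|>e^{\Lambda E}$, we use $\wv^{-5}\,f_\star\gtrsim e^{-2E}$ to get
\[
\big|\wv^{-5}\,f\big|^p\gtrsim|h|^p\,e^{-2\,p\,E}\ge|h|^{p-2p/\Lambda}=|h|^{1+p/2}\gtrsim\Phi(h)\,f_\star\,,
\]
because $|h|\ge1$, $1+p/2>2$ and $f_\star$ is bounded.
\end{proof}

\section{\texorpdfstring{$\rmL^2$}{L2} estimates with other weights when \texorpdfstring{$\beta>1$}{beta>1}}\label{Sec:Powers}

This section is not needed for Theorem~\ref{Thm:energy}. We assume that $\beta>1$, so that the term $Q\,g$ in~\eqref{Eq:g} damps large velocities. For $r>0$, let
\[
m_r:=\wx^\alpha+\wv^r\,.
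\]
We say that $r$ is \emph{admissible} if $r\,(1-1/\alpha)\le2\,\beta-1$. The admissible exponents form an interval which contains $\beta$, and $m_\beta\asymp E$.

\subsection{Changing the exponent of the velocity}

\begin{lemma}\label{Lem:change}
Let $k>0$. If $r_0$ and $r_1$ are admissible and $r(t):=(1-t)\,r_0+t\,r_1$, then
\[
\iint g(t)^2\,m_{r(t)}^k\lesssim\iint g(0)^2\,m_{r_0}^k\quad\forall\,t\in[0,1]\,.
\]
\end{lemma}
\begin{proof}
Let $\omega:=\wx^\alpha+\varepsilon\,\wv^{r}$ with $r=r(t)$ and $\varepsilon\in(0,1]$. By Lemma~\ref{Lem:short}, it is enough to check~\eqref{Hyp:W} for $W=\omega^k$ and one value of $\varepsilon$. Since $\log\wv\lesssim\wv^{\beta-1}$, we have, uniformly in $\varepsilon$,
\[
|\nabla_v\omega|+|\Delta_v\omega|\lesssim\omega\,,\quad|\partial_t\omega|+|\nabla\psi\cdot\nabla_x\omega|\lesssim\wv^{\beta-1}\,\omega\,,\quad|\nabla\phi\cdot\nabla_v\omega|\lesssim\varepsilon\,\wx^{\alpha-1}\,\wv^{r-1}\,.
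\]
If $\alpha\le1$, the last quantity is at most $\omega$. If $\alpha>1$, we use $\omega\ge\wx^{\alpha-1}\,(\varepsilon\,\wv^r)^{1/\alpha}$ and the admissibility of $r$ to obtain
\[
\varepsilon\,\wx^{\alpha-1}\,\wv^{r-1}\le\varepsilon^{1-1/\alpha}\,\wv^{r\,(1-1/\alpha)-1}\,\omega\le\varepsilon^{1-1/\alpha}\,\wv^{2\beta-2}\,\omega\,.
\]
In both cases, for $\varepsilon$ small enough,
\[
W^{-1}\,(\partial_t+\sfT+\Delta_v-2\,Q)\,W\le C\,\wv^{\beta-1}+\tfrac14\,\wv^{2\beta-2}-2\,Q\,.
\]
The right-hand side is bounded from above because $2\,Q\sim\frac12\,\wv^{2\beta-2}$ as $|v|\to+\infty$.
\end{proof}

\subsection{A counterexample}

If $r$ is not admissible, the force can accelerate a bump of particles, initially at rest far from the origin, to a region where $m_r$ is much larger before the damping takes effect.

\begin{lemma}\label{Lem:counter}
If $r$ is not admissible and $k>0$, there is no constant $\mathscr C$ such that~\eqref{Bound} holds with $m=m_r$ for all nonnegative $f_0\in\mathrm C_c^\infty(\R^{2d})$.
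\end{lemma}
\begin{proof}
Here $\alpha>1$. For $x_0\in\R^d$ with $R:=|x_0|\to+\infty$, we set
\[
F:=\nabla\phi(x_0)\,,\quad V:=|F|^{\frac1{2\beta-1}}\asymp R^{\frac{\alpha-1}{2\beta-1}}\,,\quad\rho:=1+V/R\,.
\]
Then $V\to+\infty$, $\rho=o(V)$ and, since $r$ is not admissible, $R^\alpha=o(V^r)$. All constants below are independent of $R$, and $\|\cdot\|_2$ is the norm of $\rmL^2(\mathrm dx\dd v)$.

\step1{An approximate solution.} Fix a smooth function $\eta\ge0$, supported in the unit ball of $\R^d$, such that $\int_{\R^d}\eta^2=1$. Let
\[
\theta(t,x,v):=\rho^{-d/2}\,\eta(x-x_0)\,\eta\Big(\frac{v+t\,F}\rho\Big)\quad\mbox{for}\quad0\le t\le V^{2-2\beta}\,.
\]
We have $\|\theta(t)\|_2=1$ and
\[
\mathcal R:=(\partial_t+\sfT-\Delta_v+Q)\,\theta=\nabla\psi\cdot\nabla_x\theta+(F-\nabla\phi)\cdot\nabla_v\theta-\Delta_v\theta+Q\,\theta\,.
\]
On the support of $\theta$, we have $|v|\le V+\rho\lesssim V$ and $|F-\nabla\phi|\lesssim|F|/R$. Since $R\,\rho\ge V$, this gives
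\[
\|\mathcal R(t)\|_2\lesssim V^{\beta-1}+\frac{|F|}{R\,\rho}+1+V^{2\beta-2}\lesssim V^{2\beta-2}\,.
\]

\step2{Growth of the weighted norm.} Let $f$ be the solution with $f_0=\theta(0)\,\sqrt{f_\star}$. The semi-group associated with~\eqref{Eq:g} is a contraction in $\rmL^2(\mathrm dx\dd v)$, by Lemma~\ref{Lem:entropy} applied to $y\mapsto y^2$. Duhamel's formula then yields $\|g(t)-\theta(t)\|_2\lesssim t\,V^{2\beta-2}$. Hence there is some $\delta\in(0,1)$, independent of $R$, such that $\|g(t_1)-\theta(t_1)\|_2\le1/2$ for $t_1:=\delta\,V^{2-2\beta}$. On the support of $\theta(t_1)$, the $\rmL^2$ norm of $g(t_1)$ is therefore at least $1/2$, and $|v|\ge\delta\,V-\rho\ge\delta\,V/2$ if $R$ is large. We conclude that
\[
\iint g(t_1)^2\,m_r^k\ge\frac14\,\Big(\frac{\delta\,V}2\Big)^{r\,k}\quad\mbox{while}\quad\iint g(0)^2\,m_r^k\lesssim(R^\alpha+\rho^r)^k=o\big(V^{r\,k}\big)\,.\qedhere
\]
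\end{proof}

\section{Conclusion: proofs of the main statements}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:energy}]
By linearity, we can assume that $M_k(0)=1$, so that $\|f_0\|_{\rmL^2(\mathrm d\mu_\star)}\lesssim1$. By~\eqref{Est:short}, we have $M_k\lesssim1$ on $[0,3]$. By Lemma~\ref{Lem:gain}, there is a time $t_0\in[1,2]$ such that $\iint|\wv^{-5}\,f(t_0)|^p\lesssim1$. For any $t\ge t_0$, Lemmas~\ref{Lem:compare} and~\ref{Lem:entropy} give
\[
M_k(t)\lesssim1+\mathcal H[f(t)]\le1+\mathcal H[f(t_0)]\lesssim1+M_k(t_0)+\iint\big|\wv^{-5}\,f(t_0)\big|^p\lesssim1\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:powers}]
With $r:=\alpha\,b/a$ and $\kappa:=k\,a/\alpha$, we have $m^k\asymp m_r^\kappa$, and~\eqref{Cond} means that $r$ is admissible. This condition is necessary by Lemma~\ref{Lem:counter}. Assume that it holds. For $t\le2$, it is enough to apply Lemma~\ref{Lem:change} at most twice with $r_0=r_1=r$. For $t\ge2$, we apply Lemma~\ref{Lem:change} on $[t-1,t]$ with $(r_0,r_1)=(\beta,r)$, Theorem~\ref{Thm:energy} on $[1,t-1]$, and Lemma~\ref{Lem:change} on $[0,1]$ with $(r_0,r_1)=(r,\beta)$. This gives
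\[
\iint g(t)^2\,m_r^\kappa\lesssim\iint g(t-1)^2\,E^\kappa\lesssim\iint g(1)^2\,E^\kappa\lesssim\iint g(0)^2\,m_r^\kappa\,,
\]
with constants which do not depend on $t$ because~\eqref{kFP} is autonomous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:BDZ}]
Cases (a) and (c) are contained in Theorem~\ref{Thm:energy}. For the other claims, we have $\beta>1$ and we check~\eqref{Cond}. It holds whenever $b/a\le\beta/\alpha$, because $\beta$ is admissible. This covers $\widetilde m$, and also Case~(b) if $\beta\ge2$. In Case~(b) with $1<\beta<2$, Condition~\eqref{Cond} reads
\[
2\,(\alpha-1)\le\max\{\alpha,2\}\,(2\,\beta-1)\,.
\]
It is true if $\alpha\le2$, and equivalent to $\beta\ge3/2-1/\alpha$ if $\alpha>2$. Finally, the inequality $\beta\ge3/2-1/\alpha$ is automatically satisfied if $\alpha\le2$ or $\beta\ge2$.
\end{proof}

\end{document}
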